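\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathsf D}
\newcommand{\var}{\mathrm{var}}
\newcommand{\vv}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Numerical schemes inherit ergodicity]{Numerical schemes inherit the ergodicity of hypoelliptic SDEs with super-linear or singular coefficients}
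\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider SDEs with smooth coefficients on an open subset of $\R^d$ under H\"ormander's condition. The coefficients may be super-linear or singular, and the noise may be multiplicative and degenerate. We discretise by any smooth consistent one-step method, restarted from a fixed point whenever it leaves a large compact set. We prove that this scheme is geometrically ergodic, uniformly in the step size, if and only if the SDE is, and that the two have the same rates. Neither a one-sided Lipschitz condition nor a Lyapunov function for the scheme is assumed. Under bounds of polynomial type, the scheme attains its full weak order in total variation, uniformly in time, and its invariant measure has an expansion to all orders in weighted total variation. Restarts are so rare that the error bound also holds for the unmodified method, up to any time horizon that is polynomial in the inverse step size. The results apply to the Euler scheme for degenerately forced Galerkin Navier--Stokes systems and to the BAOAB scheme for Lennard--Jones particles.
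\end{abstract}

\maketitle

\section{Introduction and main results}

When an ergodic SDE is simulated over a long time, one wants the discretisation to be ergodic too, to mix as fast as the SDE, and to have nearly the same invariant measure. For globally Lipschitz coefficients there is a well-developed theory \cite{TT,SS,MSH}. For super-linear drifts the Euler scheme is typically transient \cite{RT,MSH}, and the problem has been treated one class of equations and one scheme at a time.

For non-degenerate additive noise, Bao, Majka and Wang \cite{BMW} use couplings to prove geometric ergodicity of tamed and truncated Euler schemes, uniformly in the step size $\delta$. For the tamed scheme they bound the $L^1$-Wasserstein bias of the invariant measure by $C\delta^\theta$, with $\theta<1/2$. For overdamped Langevin equations, a total variation error of order $\delta|\log\delta|$ is proved in \cite{PWW}, and recent entropy bounds can be found in \cite{LN}. These works require a one-sided Lipschitz drift. For degenerate noise, the best understood case is the kinetic Langevin equation. Implicit schemes are treated in \cite{MSH,Ta}, splitting schemes with positions on a torus in \cite{LMS}, and schemes with Lipschitz forces in \cite{DEMS}. Journel \cite{Jo} obtains a weak error expansion for a stopped scheme with a singular potential, through semigroup estimates specific to that equation. See also \cite{JM,J} for recent work on singular drifts and on blow-up.

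Many standard models lie outside the scope of the ergodicity results just quoted. For fluid models, molecular systems and chains of oscillators, the SDE is known to be geometrically ergodic. However, nearby trajectories may separate very quickly, and an explicit scheme need not preserve the Lyapunov function. Moreover, the rates produced by couplings or by Harris' theorem are lower bounds that may be far from the true rate of the SDE. In this paper we show that, under H\"ormander's condition, ergodicity of the SDE itself is enough, and that nothing is lost in the rate.

Let $\X\subset\R^d$ be open and consider
\begin{equation}\label{SDE}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd B_t,
\end{equation}
where $b:\X\to\R^d$ and $\sigma:\X\to\R^{d\times m}$ are smooth and $B$ is an $m$-dimensional Brownian motion. We assume throughout that solutions stay in $\X$ for all time. The generator is denoted by $\LL$ and the transition kernel by $P_t$. Let $A_1,\dots,A_m$ be the columns of $\sigma$, and let $A_0$ be the Stratonovich drift. Put
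\[
\mathscr A_1=\{A_1,\dots,A_m\},\qquad \mathscr A_{L+1}=\mathscr A_L\cup\{[A_i,A]:0\le i\le m,\ A\in\mathscr A_L\},
\]
and $\Lambda_L(x)=\min_{|v|=1}\sum_{A\in\mathscr A_L}\langle A(x),v\rangle^2$. The parabolic H\"ormander condition reads as follows.
\begin{enumerate}
\item[$({\bf H}_0)$] For every $x\in\X$ there is an $L$ such that $\Lambda_L(x)>0$.
\end{enumerate}

A \emph{one-step method} is a smooth $\R^d$-valued map $F(x,t,w)$, defined on an open neighbourhood of $\X\times\{0\}\times\{0\}$ in $\X\times\R\times\R^m$, such that
\begin{equation}\label{cons}
F=x,\qquad \nabla_wF=\sigma(x),\qquad \partial_tF+\tfrac12\Delta_wF=b(x)\qquad\text{at }(x,0,0).
\end{equation}
The Euler method is $F=x+b(x)t+\sigma(x)w$. Splitting methods and Runge--Kutta methods are further examples. With $\xi$ a standard Gaussian vector in $\R^m$, define differential operators by
\[
\LL_jf(x)=\frac1{(2j)!}\,\E\Big[\partial_s^{2j}f\big(F(x,s^2,s\xi)\big)\big|_{s=0}\Big].
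\]
By \eqref{cons}, $\LL_0$ is the identity and $\LL_1=\LL$. The method has (weak) \emph{order} $r$ if $\LL_j=\LL^j/j!$ for all $j\le r$. Every method has order $1$.

Write $\triangle B_n=B_{(n+1)\delta}-B_{n\delta}$. The \emph{unmodified method} is $Z_{n+1}=F(Z_n,\delta,\triangle B_n)$, sent to a cemetery state if the right-hand side is undefined. Fix a point $x_*\in\X$. Given a compact set $\K_\delta\subset\X$ containing $x_*$, the \emph{restarted scheme} is
\begin{equation}\label{scheme}
X^\delta_{(n+1)\delta}=
\begin{cases}
F(X^\delta_{n\delta},\delta,\triangle B_n)&\text{if this is defined and lies in }\K_\delta,\\
x_*&\text{otherwise.}
\end{cases}
\end{equation}
Its transition kernel on $\K_\delta$ is denoted by $Q_\delta$. For the Euler method, \eqref{scheme} is a variant of the truncated scheme of \cite{BMW} in which an escaping point is sent to $x_*$ instead of being projected.

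\subsection{Geometric ergodicity with the exact rate}
A \emph{weight} is a continuous function $W:\X\to[1,\infty)$ with compact sublevel sets. For a signed measure $\mu$, put $\|\mu\|_W=\int W\,\dd|\mu|$ and $\|\mu\|_\var=|\mu|(\X)$. We identify measures with their Lebesgue densities when these exist.

The SDE is \emph{$(W,\lambda)$-ergodic} if there are a probability measure $\pi$ with $\pi(W)<\infty$ and a constant $C$ such that
\begin{equation}\label{erg}
\|P_t(x,\cdot)-\pi\|_W\le C\e^{-\lambda t}W(x),\qquad x\in\X,\ t\ge0.
\end{equation}
The scheme is \emph{uniformly $(W,\lambda)$-ergodic} if there is a constant $C$ such that, for all sufficiently small $\delta$, some probability measure $\pi^\delta$ on $\K_\delta$ satisfies $\pi^\delta(W)\le C$ and
\begin{equation}\label{ergd}
\|Q_\delta^n(x,\cdot)-\pi^\delta\|_W\le C\e^{-\lambda n\delta}W(x),\qquad x\in\K_\delta,\ n\ge0.
\end{equation}
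In these cases $\pi$ and $\pi^\delta$ are the unique invariant probability measures.

\begin{theorem}\label{thm1}
Assume $({\bf H}_0)$. Let $F$ be a one-step method and let $W$ be a weight. There are numbers $\bar R_\delta$, tending to infinity as $\delta\to0$, with the following property. Let $\K_\delta=\{W\le R_\delta\}$, where $R_\delta\le\bar R_\delta$ and $R_\delta\to\infty$. Then, for each $\lambda_*>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] the SDE \eqref{SDE} is $(W,\lambda)$-ergodic for every $\lambda\in(0,\lambda_*)$;
\item[(b)] the scheme \eqref{scheme} is uniformly $(W,\lambda)$-ergodic for every $\lambda\in(0,\lambda_*)$.
\end{enumerate}
When they hold, $\|\pi^\delta-\pi\|_W\to0$ as $\delta\to0$.
\end{theorem}

No growth condition is imposed on the coefficients, and $W$ need not be differentiable.

\subsection{An explicit restart threshold}
Fix an integer $L$ and constants $(c_k)_{k\ge1}$. For $R\ge2$, we call $x\in\X$ \emph{$R$-regular} if $\Lambda_L(x)\ge1/R$, if $F$ is defined on
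\[
\{(y,t,w):\ |y-x|\vee|t|\vee|w|\le1/R\},
\]
and if $|\nabla^kF|\le c_kR^{k+1}$ on this set for all $k\ge1$. An $R$-regular point is $R'$-regular for all $R'\ge R$.
\begin{enumerate}
\item[$({\bf H}_1)$] There are $L$, $(c_k)_{k\ge1}$ and a weight $V\ge2$ such that every $x\in\X$ is $V(x)$-regular, and $V(y)\le2V(x)$ whenever $|y-x|\le1/V(x)$.
\end{enumerate}
In applications $V$ is a large power of $1+|x|^2$ or of the energy. Under $({\bf H}_1)$, a weight $W$ is called \emph{moderate} if, for some $C$,
\[
W\le C\e^V\qquad\text{and}\qquad W(y)\le CW(x)\quad\text{whenever }|y-x|\le1/V(x).
\]
For example, $V^p$ is moderate for every $p>0$.

\begin{theorem}\label{thm2}
Assume $({\bf H}_1)$. There is $\vv_0>0$, depending only on $d$, $m$ and $L$, such that for $\vv\in(0,\vv_0]$ and
\begin{equation}\label{Kd}
\K_\delta=\{V\le\delta^{-\vv}\},
\end{equation}
the conclusions of Theorem \ref{thm1} hold for every moderate weight $W$.
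\end{theorem}

\subsection{Error bounds in total variation}
Our last assumption concerns the SDE alone.
\begin{enumerate}
\item[$({\bf H}_2)$] For every $p\ge1$ there are a moderate weight $W_p\ge V^p$ and $\lambda_p>0$ such that the SDE is $(W_p,\lambda_p)$-ergodic.
\end{enumerate}

\begin{theorem}\label{thm3}
Assume $({\bf H}_1)$ and $({\bf H}_2)$. Let $\K_\delta$ be as in Theorem \ref{thm2}, and let the method have order $r$.
\begin{enumerate}
\item[(i)] There are smooth functions $\pi_0,\pi_1,\dots$ on $\X$, with $\pi_0=\pi$ and $\pi_k=0$ for $1\le k<r$, such that for all $N,p\ge1$ and all small $\delta$,
\[
\Big\|\pi^\delta-\sum_{k=0}^N\delta^k\pi_k\Big\|_{V^p}\le C_{N,p}\,\delta^{N+1}.
\]
In particular, $\|\pi^\delta-\pi\|_{V^p}\le C_p\delta^r$.
\item[(ii)] For every $x\in\X$ there is a constant $C(x)$ such that, for all small $\delta$,
\[
\sup_{n\delta\ge1}\|Q^n_\delta(x,\cdot)-P_{n\delta}(x,\cdot)\|_\var\le C(x)\,\delta^r.
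\]
\end{enumerate}
\end{theorem}

Part (i) justifies Richardson extrapolation to any order for measurable observables. Part (ii) has the following consequence for the method as it is run in practice, with no modification at all.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm3}, let $Z_0=x\in\X$ and $N\ge1$. There is a constant $C$ such that, for all small $\delta$,
\[
\|\mathrm{Law}(Z_n)-P_{n\delta}(x,\cdot)\|_\var\le C\delta^r\qquad\text{whenever }1\le n\delta\le\delta^{-N}.
\]
\end{corollary}

\begin{remark}
We are not aware of an earlier proof of step-size uniform geometric ergodicity, or of a total variation bound of full order, for an explicit scheme in the examples of Subsections \ref{ss:poly} and \ref{ss:LJ}. Some non-degeneracy is needed for such error bounds. Without it, the Euler scheme may converge more slowly than any power of $\delta$, even for smooth bounded coefficients and a finite horizon \cite{HHJ}.

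The results have limitations. The coefficients must be smooth, whereas \cite{BMW} allows locally Lipschitz drifts. Our prefactors are not explicit, we do not track their dependence on the dimension, and the exponent $\vv_0$ given by the proof is small.
\end{remark}

\begin{remark}
We never compare trajectories over times of order one near infinity. Around an $R$-regular point, we compare the laws of the scheme and of the SDE over the short time $R^{-8}$, during which the flow is stable. H\"ormander's condition turns this into a total variation estimate at a cost that is only polynomial in $R$. Such estimates can be added along the exact semigroup, because it does not increase total variation. Killing only removes mass, so the killed scheme is almost dominated by the SDE. This domination replaces a discrete Lyapunov inequality.

Several ingredients come from earlier work. Discarding escaping trajectories was proposed in \cite{MT}, and returning the lost mass to a fixed state is a classical way of truncating Markov chains \cite{Tw}. The comparison of the Malliavin matrices of a scheme and of its diffusion is due to Bally and Talay \cite{BT}; see \cite{BR} for general schemes. The interpolation in Lemma \ref{lem:dec} follows \cite{BC}. Proposition \ref{prop} is in the spirit of the perturbation theories of \cite{KL,SS}. The recursion for the $\pi_k$ is the usual one \cite{TT,DF}.
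\end{remark}

Section \ref{sec2} checks the assumptions for several classes of equations. Section \ref{sec3} contains the short-time comparison. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}, and Theorem \ref{thm3} and Corollary \ref{cor} in Section \ref{sec5}. The constants $C,c>0$ may change from line to line. They never depend on $\delta$, on the number of steps, or on the parameter $R$.

\section{Verification of $({\bf H}_1)$ and $({\bf H}_2)$}\label{sec2}

We use a standard criterion. Suppose that $({\bf H}_0)$ holds and that a smooth weight $\mathcal V$ satisfies
\begin{equation}\label{lyap}
\LL\mathcal V^p\le C_p-c_p\mathcal V^p\qquad\text{for every }p\ge1.
\end{equation}
Suppose also that some point $y_*$ is \emph{accessible}: for each compact set $K$ and each neighbourhood $O$ of $y_*$, there is $t>0$ with $P_t(\cdot,O)>0$ on $K$. Then solutions do not explode, the transition density is continuous by H\"ormander's theorem, and compact sets are small \cite[Lemma 2.3]{MSH}. Harris' theorem \cite{HM} shows that the SDE is $(\mathcal V^p,\lambda_p)$-ergodic for some $\lambda_p>0$. Hence, if $({\bf H}_1)$ holds with $V=a\mathcal V^\kappa$ for some $a,\kappa\ge1$, then $({\bf H}_2)$ holds with $W_p=V^p$.

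\subsection{Elliptic equations}
Let $\X=\R^d$ and $\sigma\sigma^\top\ge cI_d$. Suppose that $|\nabla^kb|+|\nabla^k\sigma|\le C_k(1+|x|)^\ell$ for some $\ell$ and all $k\ge0$, and that
\[
\langle x,b(x)\rangle+p|\sigma(x)|^2\le C_p-c_p|x|^2\qquad\text{for every }p\ge1.
\]
Then \eqref{lyap} holds with $\mathcal V=1+|x|^2$, every point is accessible, and the Euler method satisfies $({\bf H}_1)$ with $V=a\mathcal V^\kappa$ for large $a,\kappa$. This includes the equations of \cite[Section 1.4]{BMW} whose drift has derivatives bounded as above. It also allows super-linear multiplicative noise.

Taming does not work in this generality. Take $d=2$, $\sigma=I_2$ and $b(x)=-x+|x|^2Jx$, where $J$ is the rotation by $\pi/2$. The tamed drift $b^{(\delta)}(x)=b(x)/(1+\delta^\theta|x|^2)$ satisfies
\[
|x+\delta b^{(\delta)}(x)|^2/|x|^2\longrightarrow1+\delta^{2-2\theta}\qquad\text{as }|x|\to\infty.
\]
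The tamed chain therefore escapes to infinity with positive probability, for every $\delta$.

\subsection{Polynomial coefficients}\label{ss:poly}
Let $\X=\R^d$, and let $b$, $\sigma$ and $F$ be polynomial. Then $({\bf H}_0)$ implies $({\bf H}_1)$ with $V=a(1+|x|^2)^\kappa$. Indeed, the algebraic sets $\{\Lambda_L=0\}$ decrease and have empty intersection, so one of them is empty. The corresponding $\Lambda_L$ is positive, continuous and semialgebraic, hence bounded below by a multiple of a negative power of $1+|x|$.

Consider, for example,
\[
\dd X_t=\big(-MX_t+\mathcal B(X_t,X_t)\big)\dd t+\sigma\,\dd B_t,
\]
where $\langle Mx,x\rangle\ge c|x|^2$, the map $\mathcal B$ is bilinear with $\langle\mathcal B(x,x),x\rangle=0$, and $\sigma$ is constant. Then \eqref{lyap} holds with $\mathcal V=1+|x|^2$, and the origin is accessible by the support theorem. So $({\bf H}_0)$ alone gives all our results. For Galerkin truncations of the two-dimensional Navier--Stokes equations forced on a few suitable modes, $({\bf H}_0)$ is proved in \cite{EM}.

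A second example is given by the networks of oscillators with heat baths studied in \cite{CEHR}, when the potentials are polynomial. Under the conditions of that paper, $({\bf H}_0)$ holds and the SDE is $(C\e^{\vartheta H},\lambda)$-ergodic for small $\vartheta>0$ and some $\lambda>0$, where $H$ is the energy. For large $a,\kappa$ this weight is moderate, and it dominates a multiple of each power of $V$. Thus $({\bf H}_2)$ holds.

\subsection{Lennard--Jones particles}\label{ss:LJ}
Let $y=(y_1,\dots,y_\ell)$ be distinct points of $\R^3$, let $k\ge1$ be an integer, and put
\[
U(y)=\sum_i|y_i|^{2k}+\sum_{i<j}\phi(|y_i-y_j|),\qquad\phi(s)=s^{-12}-s^{-6}.
\]
For $\gamma>0$, consider
\[
\dd y_t=v_t\,\dd t,\qquad \dd v_t=-\nabla U(y_t)\,\dd t-\gamma v_t\,\dd t+\sqrt{2\gamma}\,\dd B_t .
\]
Here $\Lambda_2$ is a positive constant. Every point is accessible, because the configuration space is connected and any smooth path in it is produced by a control.

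For \eqref{lyap} we use the construction of Lu and Mattingly \cite{LM}. Let $\mathcal J(y)=\sum_{i<j}|y_i-y_j|$ and $u(y)=y-\nabla\mathcal J(y)$. The function $\mathcal J$ is convex with bounded gradient, so $\nabla u\le I$. Put $s=|y_i-y_j|$. By the monotonicity of $z\mapsto z/|z|$, the pair $(i,j)$ contributes $\phi'(s)(s-\theta_{ij})$ to $\langle\nabla U,u\rangle$, where $2\le\theta_{ij}\le2\ell$. This term is at least $6s^{-13}$ for $s\le1$, and it is bounded for $s\ge1$. Hence $\langle\nabla U,u\rangle\ge U-C$. For small $\beta>0$ and a large constant $C_0$, the function
\[
\mathcal V=\tfrac12|v|^2+U(y)+\beta\langle v,u(y)\rangle+C_0
\]
is therefore a weight with $\LL\mathcal V\le C-c\mathcal V$ and $|\nabla_v\mathcal V|^2\le C\mathcal V$. This gives \eqref{lyap}.

The BAOAB method \cite{LMS} performs successively
\[
v\leftarrow v-\tfrac t2\nabla U(y),\quad y\leftarrow y+\tfrac t2v,\quad v\leftarrow\e^{-\gamma t}v+\sqrt{\tfrac{1-\e^{-2\gamma t}}{t}}\,w,\quad y\leftarrow y+\tfrac t2v,\quad v\leftarrow v-\tfrac t2\nabla U(y).
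\]
It is smooth near $t=0$. It has order $2$, being a symmetric splitting whose steps are exact in law. Since $|y_i-y_j|\ge c\mathcal V^{-1/12}$, $|\nabla\mathcal V|\le C\mathcal V^2$ and $|\nabla^jU|\le C_j\mathcal V^{j+1}$, assumption $({\bf H}_1)$ holds with $V=a\mathcal V^\kappa$ for large $a,\kappa$. Thus restarted BAOAB is geometrically ergodic at every rate below that of the SDE, and its total variation error is $O(\delta^2)$ uniformly over times $t\ge1$.

\section{A short-time comparison}\label{sec3}

We write $\D$ for the Malliavin derivative, $\D^*$ for the divergence, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. We refer to \cite{Nu} for their basic properties.

We start with bounded data. Let $G:\R^d\times\R\times\R^m\to\R^d$ be smooth, bounded together with all its derivatives, and such that $G(\cdot,0,0)=0$. Then $y+G(y,t,w)$ is a one-step method for the SDE on $\R^d$ whose coefficients are defined by \eqref{cons}. Let $Y$ solve this SDE with $Y_0=y$. Let $Y^h_k$ be the $k$-th iterate of the method with step $h\le1$, with the same initial point and the same Brownian motion. In the next two lemmas, the constants depend on $G$ only through bounds on finitely many of its derivatives.

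\begin{lemma}\label{lem:sob}
For $T>0$, $p\ge2$ and $j\ge1$ there is a constant $C$ such that, for $kh\le T$,
\[
\Big\|\max_{ih\le T}|Y^h_i-Y_{ih}|\Big\|_p\le Ch^{1/2},\qquad \|\D^jY^h_k\|_p+\|\D^jY_{kh}\|_p\le C,\qquad\|\D(Y^h_k-Y_{kh})\|_p\le Ch^{1/4}.
\]
\end{lemma}

\begin{proof}
Suppose that an adapted sequence satisfies $e_0=0$ and
\begin{equation}\label{gron}
\|e_{k+1}-e_k\|_p\le Ch^{1/2}(\|e_k\|_p+\beta),\qquad\|\E(e_{k+1}-e_k\mid\mathscr F_{kh})\|_p\le Ch(\|e_k\|_p+\beta).
\end{equation}
Then the inequalities of Burkholder and Gronwall give $\|\max_{kh\le T}|e_k|\|_p\le C\beta$.

By Taylor's formula and \eqref{cons}, one step of the method from a point $z$ differs from the Euler step from $z$ by a term with $L^p$ norm $O(h)$ and mean $O(h^{3/2})$. The same is true of the exact solution. So $e_k=Y^h_k-Y_{kh}$ satisfies \eqref{gron} with $\beta=h^{1/2}$, which proves the first bound.

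The bound on $\D^jY_{kh}$ is classical. For the scheme, let $B^1,\dots,B^j$ be independent copies of $B$, and drive the iteration by $B+\sum_i\theta_iB^i$. For nonempty $I\subset\{1,\dots,j\}$, let $e^I_k$ be the mixed derivative of the $k$-th iterate with respect to $(\theta_i)_{i\in I}$, at $\theta=0$. Then
\[
\E\big(|e_k^{\{1,\dots,j\}}|^2\mid B\big)=|\D^jY^h_k|^2,
\]
so it suffices to bound all moments of the $e^I_k$. By the chain rule, $e^I_{k+1}-e^I_k$ is a sum of terms
\[
\nabla_y^l\nabla_w^{|J|}G(Y^h_k,h,\triangle B_k)\big[e_k^{I_1},\dots,e_k^{I_l},(\triangle B^i_k)_{i\in J}\big],
\]
where $J\subset I$ and $I_1,\dots,I_l$ is a partition of $I\setminus J$. If $J\ne\emptyset$, the term is conditionally centred and contains a factor of size $h^{1/2}$. If $J=\emptyset$, the coefficient has conditional mean $O(h)$ and conditional $L^p$ norm $O(h^{1/2})$, because $\nabla^l_yG(\cdot,0,0)=0$. The variable $e^I_k$ occurs in only one term, and linearly. By induction on $|I|$, \eqref{gron} holds for $e^I$ with a constant $\beta$.

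Finally, let $\zeta$ be a coordinate of $Y^h_k-Y_{kh}$, and let $p$ be even. Duality, Meyer's inequality and the second bound give
\[
\|\D\zeta\|_p^p=\E\big[\zeta\,\D^*(|\D\zeta|^{p-2}\D\zeta)\big]\le C\|\zeta\|_p\|\D\zeta\|_p^{p-2}.
\]
The third bound now follows from the first.
\end{proof}

We use the following quantitative form of H\"ormander's theorem, due to Kusuoka and Stroock \cite[Theorem 2.17 and Corollary 3.25]{KS}.

\begin{lemma}\label{lem:KS}
Let $\Gamma$ be the Malliavin covariance matrix of $Y_1$, and let $\Lambda_L$ be computed for the SDE solved by $Y$. There is $\kappa_0=\kappa_0(d,m,L)$ such that, for every $p\ge1$,
\[
\|(\det\Gamma)^{-1}\|_p\le C_p\,(1\wedge\Lambda_L(y))^{-\kappa_0}.
\]
\end{lemma}

It matters that $\kappa_0$ does not depend on $p$. This is also visible in the proof by Norris' lemma \cite{Ha}. That proof provides $a=a(d,m,L)>0$ with the following property. For a unit vector $v$, outside an event of probability $C_p\eta^p$, the reduced covariance in the direction $v$ can be smaller than $\eta$ only if $|\langle v,A(y)\rangle|\le\eta^a$ for all $A\in\mathscr A_L$. Non-degeneracy is used only to exclude this alternative, which it does as soon as $\eta$ is below a fixed power of $\Lambda_L(y)$.

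We return to \eqref{SDE}. For $x\in\X$ and $R\ge2$, put
\[
n_R=\lceil R^{-8}/\delta\rceil,\qquad\tau_R=n_R\delta .
\]
Let $E_x$ be the event that the unmodified iterates $Z_0=x,Z_1,\dots,Z_{n_R}$ are all defined and lie in the ball $B(x,1/R)$. Set $\bar Q(x,\cdot)=\P(Z_{n_R}\in\cdot\,;E_x)$.

\begin{lemma}\label{lem:loc}
Fix $L$ and $(c_k)_{k\ge1}$. There is $\vv_0\in(0,1/48]$, depending only on $d,m,L$, such that the following hold whenever $R\ge2$, $\delta\le R^{-1/\vv_0}$ and $x$ is $R$-regular.
\begin{enumerate}
\item[(i)] $\P(E_x^c)\le C\e^{-cR^2}$.
\item[(ii)] There is $q_x\in C_c^\infty(B(x,1/R))$, depending measurably on $x$, such that for all $p$ and $j$,
\[
\|\bar Q(x,\cdot)-q_x\|_\var\le C_pR^{-p},\qquad\|\nabla^jq_x\|_{L^1}\le C_jR^{\kappa_j}.
\]
\item[(iii)] $\|\bar Q(x,\cdot)-P_{\tau_R}(x,\cdot)\|_\var\le CR^{-10}$.
\end{enumerate}
The constants and the exponents $\kappa_j$ do not depend on $x$, $R$ or $\delta$.
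\end{lemma}

\begin{proof}
Write $n=n_R$, $\tau=\tau_R$ and $h=1/n$. Then $R^{-8}\le\tau\le2R^{-8}$ and $n\ge R^{1/\vv_0-8}\ge R^{40}$.

\emph{Step 1: rescaling.} In each dimension, let $\chi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ on the ball of radius $1/2$ and compactly supported in the open unit ball. Define
\begin{equation}\label{G}
G(y,s,w)=\chi(y)\chi(s)\chi(w)\,R\,\Big(F\big(x+\tfrac yR,\tau s,\sqrt\tau w\big)-x-\tfrac yR\Big).
\end{equation}
Leave out the cut-offs for a moment. A derivative of order $i$ in $y$ and of order $j\ge1$ in $(s,w)$ is bounded by $CR\cdot R^{i+j+1}R^{-i}\tau^{j/2}\le C/R$. The case $j=0$ follows from the mean value theorem, since $G(\cdot,0,0)=0$. Hence
\begin{equation}\label{Gb}
\|G\|_{C^k}\le C_k/R\qquad\text{for all }k.
\end{equation}
Let $Y$ and $Y^h$ be the corresponding diffusion and iteration, started at $0$ and driven by $\tilde B_s=\tau^{-1/2}B_{\tau s}$. Consider the event on which $\sup_{s\le1}|Y_s|\le1/4$, $\max_{k\le n}|Y^h_k|\le1/4$, and all $n$ increments of $\tilde B$ have norm at most $1/2$. On this event the cut-offs are inactive, so $E_x$ holds and
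\begin{equation}\label{ident}
X_\tau=x+Y_1/R,\qquad Z_n=x+Y^h_n/R .
\end{equation}

By \eqref{Gb}, an increment of $Y^h$ has conditional mean $O(h/R)$, and it is a $C/R$-Lipschitz function of a Gaussian vector with covariance $hI_m$. It is therefore conditionally sub-Gaussian with variance proxy $Ch/R^2$. Apply the exponential martingale inequality to $Y^h$ and to $Y$. The event above fails with probability at most $C\e^{-cR^2}+Cn\e^{-cn}\le C\e^{-cR^2}$. This proves (i). By \eqref{ident}, it now suffices to prove the analogues of (ii) and (iii) for the laws of $Y^h_n$ and $Y_1$.

\emph{Step 2: smoothing.} Near the origin, each bracket $A\in\mathscr A_L$ is transformed by the rescaling into $R\tau^aA(x+y/R)$ with $a\le L$. The H\"ormander constant of $Y$ at $0$ is thus at least $R^{-16L-1}$. Let $\Gamma$ and $\Gamma^h$ be the Malliavin matrices of $Y_1$ and $Y_n^h$, and put $K=(16L+1)\kappa_0+1$. Lemmas \ref{lem:KS} and \ref{lem:sob} give
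\[
\P(\det\Gamma\le3R^{-K})\le C_pR^{-p},\qquad\|\det\Gamma^h-\det\Gamma\|_p\le C_pn^{-1/4}.
\]
Choose $\vv_0$ so that $n\ge R^{4K+4}$. Then $\P(\det\Gamma^h\le2R^{-K})\le C_pR^{-p}$ for every $p$.

Let $\psi$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\Theta=\chi(Y^h_n)\,\psi(R^K\det\Gamma^h),
\]
so that $\E(1-\Theta)\le C_pR^{-p}$. For any smooth Wiener functional $H$ that vanishes on $\{\det\Gamma^h<R^{-K}\}$,
\[
\E\big[\partial_if(Y^h_n)H\big]=\E\Big[f(Y^h_n)\,\D^*\Big(H\sum_l(\Gamma^h)^{-1}_{il}\,\D Y_n^{h,l}\Big)\Big].
\]
Here $1/\det\Gamma^h$ may be replaced by a smooth function of $\det\Gamma^h$ whose derivatives are bounded by powers of $R$. By the locality of $\D^*$, the new weight again vanishes on $\{\det\Gamma^h<R^{-K}\}$. We may therefore iterate, starting from $H=\Theta$. Lemma \ref{lem:sob} and the continuity of $\D^*$ between Malliavin--Sobolev spaces give
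\[
|\E[\partial^\alpha f(Y^h_n)\Theta]|\le C_\alpha R^{K_{|\alpha|}}\|f\|_\infty,
\]
with exponents $K_j$ depending only on $j,d,m,L$. So the measure $f\mapsto\E[f(Y^h_n)\Theta]$ has a smooth density, compactly supported in the unit ball, whose $j$-th derivatives have $L^1$ norm at most $C_jR^{K_j}$. Undoing the rescaling proves (ii). The same argument applies to $Y_1$.

\emph{Step 3: comparison.} Let $\varrho_\beta$ be the centred Gaussian density with covariance $\beta^2I_d$. If $\mu$ is the law of $Y_1$ or of $Y^h_n$, Step 2 yields
\[
\|\mu-\mu*\varrho_\beta\|_\var\le C(\beta R^{K_1}+R^{-10}).
\]
The two smoothed laws differ in total variation by at most $C\beta^{-1}\E|Y_1-Y^h_n|\le C\beta^{-1}n^{-1/2}$. Take $\beta=n^{-1/4}$, and decrease $\vv_0$ so that $n\ge R^{4K_1+40}$. This proves (iii).
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

In this section we assume that every compact subset of $\X$ lies in $\K_\delta$ for all small $\delta$. This holds in both theorems. Write $Q=Q_\delta$, and let $S$ be the kernel of the scheme killed at its first restart:
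\[
S(x,A)=\P\big(F(x,\delta,\triangle B_0)\text{ is defined and lies in }A\cap\K_\delta\big).
\]

\begin{lemma}\label{lem:fin}
Fix $T>0$, and let $a_\delta(x)$ be the probability that the scheme started at $x$ restarts during $[0,T]$. Then $a_\delta\to0$ uniformly on compact sets. Moreover, $Q^{\lfloor t/\delta\rfloor}(x,\cdot)\to P_t(x,\cdot)$ weakly for all $x$ and $t$.
\end{lemma}

\begin{proof}
Let $K$ be compact and $\beta>0$. There is a compact set $K'\subset\X$ such that, from any point of $K$, the solution stays in $K'$ up to time $T$ with probability at least $1-\beta$. For one initial point this is non-explosion. After enlarging $K'$, it extends to nearby points by continuous dependence for the SDE with cut-off coefficients, and then to $K$ by compactness.

Multiply $F(x,t,w)-x$ by a cut-off $\chi_1(x)\chi_2(t,w)$ that equals $1$ near $K'\times\{0\}\times\{0\}$, and apply Lemma \ref{lem:sob}. Note also that $\max_{k\delta\le T}|\triangle B_k|\to0$ in probability. It follows that, with probability at least $1-\beta-o(1)$ uniformly on $K$, the unmodified iterates stay within distance $\delta^{1/4}$ of the solution up to time $T$. For small $\delta$ there is no restart on this event. Since $\beta$ is arbitrary, both assertions follow.
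\end{proof}

The next proposition needs only a one-sided comparison with the SDE.

\begin{proposition}\label{prop}
Let $W$ be a weight. Suppose that there are a constant $C$, integers $n=n(\delta)\ge1$ with $\tau:=n\delta\le1$, and numbers $\eta=\eta(\delta)\to0$ such that, on $\K_\delta$,
\begin{equation}\label{B}
\max_{k\le n}S^kW\le CW,\qquad S^nf\le P_\tau f+\eta\tau W\quad\text{for all measurable }0\le f\le W.
\end{equation}
If the SDE is $(W,\lambda_0)$-ergodic, then the scheme is uniformly $(W,\lambda)$-ergodic for every $\lambda\in(0,\lambda_0)$, and $\|\pi^\delta-\pi\|_W\to0$.
\end{proposition}

\begin{proof}
Let $C_0$ be the constant in \eqref{erg}. Then $P_tW\le MW$ for all $t$, with $M=C_0+\pi(W)$. Fix $T\ge1$. Below, $C$ may depend on $T$, and $a_\delta$ refers to the horizon $T+1$.

\emph{Step 1: domination of the killed scheme.} For $0\le f\le W$, a telescoping sum and \eqref{B} give
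\[
S^{jn}f-P_{j\tau}f=\sum_{i<j}S^{in}(S^n-P_\tau)P_{(j-1-i)\tau}f\le M\eta\tau\sum_{i<j}S^{in}W .
\]
Taking $f=W$ and using Gronwall's lemma, we get $S^{jn}W\le M\e^{M\eta j\tau}W$. Together with the first part of \eqref{B}, this shows that, for $k\delta\le T+1$ and $j\tau\le T+1$,
\begin{equation}\label{dom}
S^kW\le CW,\qquad\big\|\big(S^{jn}(x,\cdot)-P_{j\tau}(x,\cdot)\big)_+\big\|_W\le C\eta W(x).
\end{equation}

\emph{Step 2: restarts.} Let $m_\delta=\max_{k\delta\le T+1}Q^kW(x_*)$, which is finite because $\K_\delta$ is compact. Decomposing at the first restart gives
\[
\|Q^k(x,\cdot)-S^k(x,\cdot)\|_W\le a_\delta(x)\,m_\delta,\qquad k\delta\le T+1 .
\]
In particular, $m_\delta\le CW(x_*)+a_\delta(x_*)m_\delta$. By Lemma \ref{lem:fin}, $m_\delta\le C$ for small $\delta$. Hence
\begin{equation}\label{res}
Q^kW\le CW,\qquad\|Q^k(x,\cdot)-S^k(x,\cdot)\|_W\le Ca_\delta(x),\qquad k\delta\le T+1.
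\end{equation}

\emph{Step 3: distance to $\pi$.} Choose a multiple $N$ of $n$ with $T\le N\delta\le T+1$. Write $\mu=S^N(x,\cdot)$ and $\nu=P_{N\delta}(x,\cdot)$. As measures,
\[
|\mu-\pi|\le|\nu-\pi|+(\mu-\nu)_++\pi\wedge(\nu-\mu)_+ .
\]
The mass of $(\nu-\mu)_+$ equals $1-\mu(\X)+(\mu-\nu)_+(\X)$, which is at most $a_\delta(x)+C\eta W(x)$. Put
\[
\omega(s)=\sup\{\rho(W):\ 0\le\rho\le\pi,\ \rho(\X)\le s\}.
\]
Since $\pi(W)<\infty$, the function $\omega$ is bounded and tends to $0$ as $s\to0$. By \eqref{erg}, \eqref{dom} and \eqref{res},
\[
\|Q^N(x,\cdot)-\pi\|_W\le(C_0\e^{-\lambda_0T}+C\eta)W(x)+\omega\big(a_\delta(x)+C\eta W(x)\big)+Ca_\delta(x).
\]
The last two terms are bounded, and they tend to $0$ uniformly on each sublevel set of $W$. After division by $W(x)$, they tend to $0$ uniformly on $\K_\delta$. So, for small $\delta$,
\begin{equation}\label{key}
\|Q^N(x,\cdot)-\pi\|_W\le\theta_TW(x)\quad\text{on }\K_\delta,\qquad\theta_T:=2C_0\e^{-\lambda_0T}.
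\end{equation}

\emph{Step 4: conclusion.} Choose $T$ so large that $\theta_T\le\frac12\wedge\e^{-\lambda(T+1)}$. For every signed measure $\rho$ of total mass zero on $\K_\delta$, \eqref{key} gives
\[
\|\rho Q^N\|_W\le\e^{-\lambda N\delta}\|\rho\|_W .
\]
By the contraction principle, $Q^N$ has a unique invariant probability measure $\pi^\delta$. Uniqueness implies that it is also invariant for $Q$. Integrating \eqref{key} against $\pi^\delta$ yields $\|\pi^\delta-\pi\|_W\le\theta_T\pi^\delta(W)$, and hence $\pi^\delta(W)\le2\pi(W)$. The contraction and the first bound in \eqref{res} now give \eqref{ergd}. Finally, $\limsup_{\delta\to0}\|\pi^\delta-\pi\|_W\le2\theta_T\pi(W)$ for every large $T$, so this limit is $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Assume (b) and fix $\lambda\in(0,\lambda_*)$. The measures $\pi^\delta$ are tight in $\X$. Along a subsequence they converge weakly to a probability measure $\pi$ with $\pi(W)<\infty$. For $f\in C_c(\X)$ with $|f|\le W$, Lemma \ref{lem:fin} allows us to pass to the limit in \eqref{ergd}. This gives $|P_tf(x)-\pi(f)|\le C\e^{-\lambda t}W(x)$, which proves (a).

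For the converse, it suffices by Proposition \ref{prop} to verify \eqref{B}. Suppose that $x\in\K_\delta$ is $R$-regular and that $\delta\le R^{-1/\vv_0}$. Put
\[
w_1(x)=\sup_{B(x,1/R)}W,\qquad w_2=\sup_{\K_\delta}W.
\]
On $E_x$ the iterates stay in $B(x,1/R)$. On $E_x^c$, the killed scheme is either dead or in $\K_\delta$. Since $\bar Q(x,\cdot)$ is carried by $B(x,1/R)$, Lemma \ref{lem:loc} gives, for $k\le n_R$ and $0\le f\le W$,
\begin{equation}\label{B2}
\begin{split}
S^kW(x)&\le w_1(x)+C\e^{-cR^2}w_2,\\
S^{n_R}f(x)&\le P_{\tau_R}f(x)+CR^{-10}w_1(x)+C\e^{-cR^2}w_2 .
\end{split}
\end{equation}

In the setting of Theorem \ref{thm2}, take $R=\delta^{-\vv}$. Every point of $\K_\delta$ is $R$-regular. Since $W$ is moderate, $w_1\le CW$ and $w_2\le C\e^R$. As $\tau_R\ge R^{-8}$, \eqref{B} holds with $n=n_R$ and $\eta=CR^{-2}$.

In the setting of Theorem \ref{thm1}, fix an integer $j$ and let $K^j=\{W\le j\}$. By $({\bf H}_0)$ and compactness, there are $L$ and $(c_k)$, depending on $j$, such that all points of $K^j$ are $R$-regular for all large $R$. Moreover, $w_1\le2W$ on $K^j$ for large $R$. Fixing $R=R(j)$ large enough in \eqref{B2}, we find $\delta_j>0$ such that \eqref{B} holds with $C=3$ and $\eta=1/j$ whenever $\delta\le\delta_j$ and $\K_\delta\subset K^j$. We may assume that $\delta_j$ decreases strictly to $0$. It remains to set $\bar R_\delta=j$ for $\delta_{j+1}<\delta\le\delta_j$.
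\end{proof}

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}\label{sec5}

We now assume $({\bf H}_1)$ and $({\bf H}_2)$, and put $R_\delta=\delta^{-\vv}$. The notation $O(\delta^\infty)$ means $O(\delta^N)$ for every $N$. Fix an initial point $x$, on which constants may depend, and write $\mu_k=Q^k(x,\cdot)$. Theorem \ref{thm2}, applied with the weights $W_p$, gives
\begin{equation}\label{mom}
\pi^\delta(V^p)+\sup_{k\ge0}\mu_k(V^p)\le C_p\qquad\text{for every }p .
\end{equation}
Recall that $\vv\le1/48$. For small $\delta$, $y\in\K_\delta$, $|t|\le\delta$ and $|w|\le\delta^{1/4}$, assumption $({\bf H}_1)$ implies that $F(y,t,w)$ is defined and that
\begin{equation}\label{step}
|F(y,t,w)-y|\le CV(y)^2\delta^{1/4}\le\frac1{V(y)},\qquad|\nabla_yF(y,t,w)-I_d|\le CV(y)^3\delta^{1/4}\le\frac12 .
\end{equation}
In particular, a step from $\{V\le R_\delta/2\}$ causes no restart unless the Brownian increment exceeds $\delta^{1/4}$. The latter event has probability $O(\delta^\infty)$.

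Let $\mathscr S$ be the completion of $C_c^\infty(\X)$ for the family of norms
\[
\|g\|_{j,p}=\sum_{|\alpha|\le j}\int V^p|\partial^\alpha g| .
\]
Its elements are smooth functions. Each derivative of a coefficient of $\LL_i$ is bounded by a multiple of a power of $V$. Thus the formal adjoints $\LL_i^*$ act continuously on $\mathscr S$, and $\int\LL_i^*g=0$ for $i\ge1$.

For every $j$, $p$ and $\theta\in(0,1)$ there are $j'$ and $p'$ such that
\begin{equation}\label{int}
\|g\|_{j,p}\le C\|g\|_{L^1}^\theta\|g\|_{j',p'}^{1-\theta},\qquad g\in\mathscr S .
\end{equation}
Indeed, H\"older's inequality gives $\int V^p|\partial^\alpha g|\le\|\partial^\alpha g\|_{L^1}^{1-1/l}\|g\|_{j,pl}^{1/l}$. The Landau--Kolmogorov inequality gives $\|\partial^\alpha g\|_{L^1}\le C\|g\|_{L^1}^{1-|\alpha|/l}\|g\|_{l,0}^{|\alpha|/l}$. It suffices to take $l$ large.

We first show that the laws of the scheme are smooth, up to a negligible remainder.

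\begin{lemma}\label{lem:dec}
Let $\mu=\pi^\delta$, or let $\mu=\mu_k$ with $k\delta\ge1/2$. There is $q\in C_c^\infty(\X)$, supported in $\{V\le R_\delta/2\}$, such that for all $j$ and $p$, uniformly in $k$,
\[
\|q\|_{j,p}\le C_{j,p},\qquad\|\mu-q\|_{V^p}=O(\delta^\infty).
\]
\end{lemma}

\begin{proof}
Let $2\le R\le R_\delta/4$. Since $\tau_R\le1/2$, we can write $\mu=\mu'Q^{n_R}$, where $\mu'$ satisfies the moment bounds \eqref{mom}. If $V(y)\le R$, then $y$ is $R$-regular and $B(y,1/R)\subset\{V\le2R\}\subset\K_\delta$. So no restart occurs on $E_y$. With $q_y$ from Lemma \ref{lem:loc}, define
\[
q^R=\int_{\{V\le R\}}q_y\,\mu'(\dd y).
\]
This function is supported in $\{V\le2R\}$. By Lemma \ref{lem:loc} and Markov's inequality,
\[
\|\mu-q^R\|_\var\le C_lR^{-l}\quad\text{for every }l,\qquad\|q^R\|_{j,p}\le C_{j,p}R^{p+\max_{i\le j}\kappa_i}.
\]
Apply \eqref{int} with $\theta=1/2$, and then take $l$ large. This gives $\|q^R-q^{R/2}\|_{j,p}\le C_{j,p}/R$ for $4\le R\le R_\delta/4$. Let $q=q^{R_\delta/4}$. Summing over the dyadic scales between $2$ and $R_\delta/4$ bounds $\|q\|_{j,p}$. Finally, $\|\mu-q\|_{V^p}\le R_\delta^p\|\mu-q\|_\var=O(\delta^\infty)$.
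\end{proof}

On smooth densities, one step of the scheme can be expanded in total variation.

\begin{lemma}\label{lem:con}
For all $N$ and $p$ there are $j$ and $p'$ such that every $q\in C_c^\infty(\X)$ supported in $\{V\le R_\delta/2\}$ satisfies
\[
\Big\|qQ-\sum_{i=0}^N\delta^i\LL_i^*q\Big\|_{V^p}\le C\delta^{N+1}\|q\|_{j,p'} .
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\X)$ with $|f|\le V^p$. For $|\xi|\le\delta^{-1/4}$ and $0\le s\le\delta^{1/2}$, put
\[
\Phi_s(y)=F(y,s^2,s\xi),\qquad I(s)=\int q(y)f(\Phi_s(y))\,\dd y .
\]
The derivative $I^{(i)}(s)$ is a sum of integrals $\int q\,c_\alpha\,(\partial^\alpha f)\circ\Phi_s$ with $|\alpha|\le i$. Each $y$-derivative of $c_\alpha$ is bounded by $C(1+|\xi|)^i$ times a power of $V$.

By \eqref{step}, $\nabla\Phi_s$ is invertible on the support of $q$, and each derivative of its inverse is bounded by a multiple of a power of $V$. We can thus express $(\partial^\alpha f)\circ\Phi_s$ through the derivatives of $f\circ\Phi_s$, and integrate by parts. Since $|f\circ\Phi_s|\le2^pV^p$, we obtain
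\[
|I^{(i)}(s)|\le C(1+|\xi|)^i\|q\|_{i,p'},\qquad i\le2N+2 .
\]
At $s=0$, the quantity $I^{(i)}(0)$ is a polynomial in $\xi$, and the same bound holds for all $\xi$. This polynomial is odd when $i$ is odd, and $\E I^{(2i)}(0)=(2i)!\int q\,\LL_if$.

Now expand $I(\delta^{1/2})$ to order $2N+1$, and integrate over $\{|\xi|\le\delta^{-1/4}\}$, where there is no restart. The remaining values of $\xi$ contribute $O(\delta^\infty)\|q\|_{2N+2,p'}$, both to the Taylor coefficients and to $\int q\,Qf$. For the latter we use $|f|\le R_\delta^p$ on $\K_\delta$. Taking the supremum over $f$ proves the lemma.
\end{proof}

The next lemma concerns the SDE only.

\begin{lemma}\label{lem:mix}
For $y\in\X$ and $t\ge0$,
\begin{equation}\label{mix}
\|P_t(y,\cdot)-\pi\|_\var\le CV(y)^2(1+t)^{-2}.
\end{equation}
For $g\in C_c^\infty(\X)$ and $l\ge0$,
\begin{equation}\label{tay}
gP_t=\sum_{i=0}^l\frac{t^i}{i!}(\LL^*)^ig+\int_0^t\frac{(t-s)^l}{l!}\big((\LL^*)^{l+1}g\big)P_s\,\dd s .
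\end{equation}
For $g\in\mathscr S$,
\begin{equation}\label{inv}
\Big\|g-\Big(\int g\Big)\pi\Big\|_\var\le C\|\LL^*g\|_{V^2}.
\end{equation}
\end{lemma}

\begin{proof}
By $({\bf H}_2)$, the left-hand side of \eqref{mix} is at most $2\wedge C\e^{V(y)-\lambda_1t}$. Distinguishing the cases $\lambda_1t\le2V(y)$ and $\lambda_1t>2V(y)$ gives \eqref{mix}.

For smooth compactly supported coefficients, \eqref{tay} with $l=0$ is the backward Kolmogorov equation tested against $g$. In general, cut off $b$ and $\sigma$ outside an increasing sequence of compact neighbourhoods of the support of $g$, and pass to the limit using non-explosion. Iteration gives the formula for all $l$.

Finally, let $t\to\infty$ in \eqref{tay} with $l=0$. Since $\int\LL^*g=0$, \eqref{mix} gives \eqref{inv} for $g\in C_c^\infty(\X)$. It extends to $\mathscr S$ by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
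We say that a family in $\mathscr S$ is $O(\delta^{a-})$ if each of its norms $\|\cdot\|_{j,p}$ is $O(\delta^{a'})$ for every $a'<a$. Let $q^\delta$ be given by Lemma \ref{lem:dec} for $\mu=\pi^\delta$. Invariance of $\pi^\delta$ yields $\|q^\delta Q-q^\delta\|_\var=O(\delta^\infty)$. By Lemma \ref{lem:con}, the sum below has $L^1$ norm $O(\delta^N)$. It is also bounded in $\mathscr S$. Hence \eqref{int} gives
\begin{equation}\label{eq}
\sum_{i=1}^N\delta^{i-1}\LL_i^*q^\delta=O(\delta^{N-})\qquad\text{for every }N\ge1 .
\end{equation}

We prove by induction on $k\ge0$ that there are $\pi_0,\dots,\pi_{k-1}\in\mathscr S$ such that
\begin{equation}\label{ind}
q^\delta=\sum_{i<k}\delta^i\pi_i+\delta^kv^\delta,\qquad v^\delta=O(\delta^{0-}),
\end{equation}
and such that, for all $l<k$,
\begin{equation}\label{rec}
\LL^*\pi_l=-\sum_{i<l}\LL^*_{l+1-i}\pi_i,\qquad\int\pi_l=\mathbf 1_{\{l=0\}} .
\end{equation}
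The case $k=0$ is Lemma \ref{lem:dec}. Assume the claim for $k$, and insert \eqref{ind} into \eqref{eq} with $N=k+1$. The terms of order $\delta^l$ with $l<k$ cancel by \eqref{rec}. Using also $\int q^\delta=1+O(\delta^\infty)$, we find
\[
\LL^*v^\delta=-\sum_{i<k}\LL^*_{k+1-i}\pi_i+O(\delta^{1-}),\qquad\int v^\delta=\mathbf 1_{\{k=0\}}+O(\delta^\infty).
\]
By \eqref{inv}, $\|v^\delta-v^{\delta'}\|_{L^1}\le C_a\delta^a$ for every $a<1$ and $\delta/2\le\delta'\le\delta$. Since $v^\delta=O(\delta^{0-})$, \eqref{int} upgrades this to $v^\delta-v^{\delta'}=O(\delta^{1-})$ in $\mathscr S$. Summing over dyadic scales, we see that $v^\delta$ has a limit $\pi_k\in\mathscr S$, and that $v^\delta-\pi_k=O(\delta^{1-})$. The limit satisfies \eqref{rec} with $l=k$. This completes the induction.

The expansion follows from \eqref{ind} with $k=N+2$ and from Lemma \ref{lem:dec}. By \eqref{rec} and \eqref{inv}, $\pi_0=\pi$. If the method has order $r$, then $\LL_{l+1}^*\pi_0=0$ for $l<r$. Applying \eqref{rec} and \eqref{inv} successively, we get $\pi_1=\dots=\pi_{r-1}=0$.
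\end{proof}

For part (ii) we also need smoothness with respect to the initial point.

\begin{lemma}\label{lem:back}
For every $j$ there are $C$ and $\kappa$ such that $|\nabla^jP_tf|\le CV^\kappa$ for all $t\ge1/4$ and all measurable $f$ with $|f|\le1$.
\end{lemma}

\begin{proof}
Let $u=P_tf$, $y\in\X$ and $R\ge4V(y)$. Consider the diffusion $Y$ associated with \eqref{G}, centred at $y$ and with $\tau=R^{-8}$. Write $Y^z$ for the solution started at $z$, where $|z|\le1/8$. The Markov property and the exit estimate in Step 1 of the proof of Lemma \ref{lem:loc} give
\[
u(y+z/R)=\E\big[(P_{t-\tau}f)(y+Y_1^z/R)\big]+O(\e^{-cR^2}).
\]
By $({\bf H}_1)$, $\Lambda_L(y+z/R)\ge1/R$. So Lemma \ref{lem:KS} bounds all moments of the inverse Malliavin determinant of $Y^z_1$ by a fixed power of $R$. By \eqref{Gb}, the $z$-derivatives of $Y^z_1$ have bounded Malliavin--Sobolev norms. Integration by parts then shows that the expectation above is smooth in $z$, with each derivative bounded by a multiple of a power of $R$.

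Let $k=j+1$, and let $\Delta_h^k$ be the $k$-th finite difference with increment $h\in\R^d$. We obtain, for some $K\ge1$,
\[
|\Delta_h^ku(y)|\le C\big(R^K|h|^k+\e^{-cR^2}\big),\qquad|h|\le1/(8kR).
\]
For $0<|h|\le c/V(y)$ with $c$ small, we may take $R=4V(y)+|h|^{-1/(2K)}$. This gives
\[
|\Delta^k_hu(y)|\le CV(y)^K|h|^{j+1/2}.
\]
Now fix $y_0\in\X$. On a ball of radius $c/V(y_0)$ around $y_0$, we have $V\le2V(y_0)$ and $|u|\le1$. The characterisation of the H\"older space $C^{j+1/2}$ by finite differences, applied on this ball, bounds $|\nabla^ju(y_0)|$ by a multiple of a power of $V(y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $|f|\le1$, $n\delta\ge1$ and $\delta\le1/4$. With $t_k=(n-1-k)\delta$,
\begin{equation}\label{duh}
Q^nf(x)-P_{n\delta}f(x)=\sum_{k=0}^{n-1}\mu_k(Q-P_\delta)P_{t_k}f .
\end{equation}

\emph{Terms with $k\delta<1/2$.} Here $t_k\ge1/4$. Put $u=P_{t_k}f$. By Lemma \ref{lem:back} and \eqref{tay}, tested against $u$,
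\[
P_\delta u=\sum_{i\le r}\frac{\delta^i}{i!}\LL^iu+O(\delta^{r+1}V^\kappa)
\]
for some $\kappa$. On $\{V\le R_\delta/2\}$, Taylor's formula, Lemma \ref{lem:back} and \eqref{step} give
\[
Qu=\sum_{i\le r}\delta^i\LL_iu+O(\delta^{r+1}V^\kappa).
\]
The two sums coincide, since the method has order $r$. On the rest of $\K_\delta$ we have $|(Q-P_\delta)u|\le2\le C\delta^{r+1}V^\kappa$, provided that $\kappa\ge(r+1)/\vv$. By \eqref{mom}, these terms of \eqref{duh} add up to $O(\delta^r)$.

\emph{Terms with $k\delta\ge1/2$.} Write $\mu_k=q+\rho$, with $q$ as in Lemma \ref{lem:dec}. By \eqref{tay},
\[
\mu_k(Q-P_\delta)=\nu+(\rho-\rho P_\delta)-\int_0^\delta\frac{(\delta-s)^r}{r!}\big((\LL^*)^{r+1}q\big)P_s\,\dd s,
\]
where
\[
\nu=\Big(qQ-\sum_{i\le r}\delta^i\LL_i^*q\Big)+(\rho Q-\rho).
\]
The measures $\nu$ and $(\LL^*)^{r+1}q$ have total mass zero. By Lemmas \ref{lem:dec} and \ref{lem:con},
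\[
\|\nu\|_{V^2}\le C\delta^{r+1},\qquad\|(\LL^*)^{r+1}q\|_{V^2}\le C,\qquad\|\rho\|_{V^2}=O(\delta^\infty).
\]
For the middle term of the decomposition, write $(\rho-\rho P_\delta)P_t=\rho(P_t-\pi)-\rho(P_{t+\delta}-\pi)$. Applying \eqref{mix} to each of the three terms, we obtain
\[
\|\mu_k(Q-P_\delta)P_{t_k}\|_\var\le C\delta^{r+1}(1+t_k)^{-2}.
\]
The sum over $k$ is $O(\delta^r)$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The unmodified method and the restarted scheme agree until the first restart. By \eqref{step} and \eqref{mom}, the probability of a restart at step $k+1$ is at most
\[
\mu_k(V>R_\delta/2)+\P(|\triangle B_k|>\delta^{1/4})=O(\delta^\infty),
\]
uniformly in $k$. A restart during the first $\delta^{-N-1}$ steps therefore has probability $O(\delta^\infty)$. The assertion follows from Theorem \ref{thm3}(ii).
\end{proof}

\begin{thebibliography}{99}

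\bibitem{BC} V. Bally and L. Caramellino, Convergence and regularity of probability laws by using an interpolation method, \emph{Ann. Probab.} 45 (2017).

\bibitem{BR} V. Bally and C. Rey, Approximation of Markov semigroups in total variation distance, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{BT} V. Bally and D. Talay, The law of the Euler scheme for stochastic differential equations I: convergence rate of the distribution function, \emph{Probab. Theory Related Fields} 104 (1996).

\bibitem{BMW} J. Bao, M. B. Majka and J. Wang, Geometric ergodicity of modified Euler schemes for SDEs with super-linearity, arXiv preprint, December 2024.

\bibitem{CEHR} N. Cuneo, J.-P. Eckmann, M. Hairer and L. Rey-Bellet, Non-equilibrium steady states for networks of oscillators, \emph{Electron. J. Probab.} 23 (2018).

\bibitem{DF} A. Debussche and E. Faou, Weak backward error analysis for SDEs, \emph{SIAM J. Numer. Anal.} 50 (2012).

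\bibitem{DEMS} A. Durmus, A. Enfroy, \'E. Moulines and G. Stoltz, Uniform minorization condition and convergence bounds for discretizations of kinetic Langevin dynamics, arXiv preprint, 2021.

\bibitem{EM} W. E and J. C. Mattingly, Ergodicity for the Navier--Stokes equation with degenerate random forcing: finite-dimensional approximation, \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{Ha} M. Hairer, On Malliavin's proof of H\"ormander's theorem, \emph{Bull. Sci. Math.} 135 (2011).

\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov equations, \emph{Ann. Probab.} 43 (2015).

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.

\bibitem{J} T. Johnston, Ignoring blow-ups for approximations, arXiv:2611.08208.

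\bibitem{JM} T. Johnston and P. Monmarch\'e, A Lyapunov-tamed Euler method for singular SDEs, arXiv:2601.16878.

\bibitem{Jo} L. Journel, Weak error expansion of a stopped numerical scheme for singular Langevin process, arXiv preprint, 2023.

\bibitem{KL} G. Keller and C. Liverani, Stability of the spectrum for transfer operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999).

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus, Part II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985).

\bibitem{LMS} B. Leimkuhler, C. Matthews and G. Stoltz, The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics, \emph{IMA J. Numer. Anal.} 36 (2016).

\bibitem{LM} Y. Lu and J. C. Mattingly, Geometric ergodicity of Langevin dynamics with Coulomb interactions, \emph{Nonlinearity} 33 (2020).

\bibitem{LN} I. Lytras and A. Ntousis, Error estimates for tamed Euler and randomized Euler schemes for SDEs with locally Lipschitz drift with applications to non-logconcave sampling and optimization, arXiv:2605.24937.

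\bibitem{MSH} J. C. Mattingly, A. M. Stuart and D. J. Higham, Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise, \emph{Stochastic Process. Appl.} 101 (2002).

\bibitem{MT} G. N. Milstein and M. V. Tretyakov, Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients, \emph{SIAM J. Numer. Anal.} 43 (2005).

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{PWW} C. Pang, X. Wang and Y. Wu, Projected Langevin Monte Carlo algorithms in non-convex and super-linear setting, arXiv:2312.17077.

\bibitem{RT} G. O. Roberts and R. L. Tweedie, Exponential convergence of Langevin distributions and their discrete approximations, \emph{Bernoulli} 2 (1996).

\bibitem{SS} T. Shardlow and A. M. Stuart, A perturbation theory for ergodic Markov chains and application to numerical approximations, \emph{SIAM J. Numer. Anal.} 37 (2000).

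\bibitem{Ta} D. Talay, Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme, \emph{Markov Process. Related Fields} 8 (2002).

\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990).

\bibitem{Tw} R. L. Tweedie, Truncation approximations of invariant measures for Markov chains, \emph{J. Appl. Probab.} 35 (1998).

\end{thebibliography}

\end{document}
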